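\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\LG}{\Lambda\cG}
\newcommand{\PG}{P\cG}
\newcommand{\oG}{\overline G}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Par}{Par}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[The twisted Drinfeld double via one lift and one trace]
      {The twisted Drinfeld double of a finite group\\
       via one lift and one trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

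\begin{abstract}
Willerton proved that the twisted Drinfeld double of a finite group is
the algebra of the loop groupoid, twisted by the geometric loop
transgression of the three-cocycle, and he deduced its character
theory. A simpler proof of these results is given, with the general
statements proved for all finite groupoids. The comparison with the
free loop space comes from lifting one homotopy through a covering
map. The completeness, orthonormality and number of the irreducible
characters come from calculating one trace in two ways. Neither
argument reduces to the case of a group.
\end{abstract}
\maketitle

\section*{Introduction}

This paper is motivated by a feature of Willerton's account
\cite{Willerton} of the twisted Drinfeld double. Its statements are
about groupoids, but at the two hardest points the proofs pass to
groups and quote the answer there. It turns out to be easier to stay
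with the groupoid.

Let $G$ be a finite group and $\omega\in Z^3(G,U(1))$ a normalized
cocycle, and write ${}^gx$ for $gxg^{-1}$. In the notation of
\cite{Willerton}, the algebra $D^\omega(G)$ of Dijkgraaf, Pasquier and
Roche \cite{DPR} has a basis element
$\langle\stackrel g\leftarrow x\rangle$ for each pair $g,x\in G$, and
these multiply by the rule
\begin{equation}\label{Eq:Double}
 \langle\stackrel h\leftarrow y\rangle
 \langle\stackrel g\leftarrow x\rangle
 =\delta_{y,{}^gx}\,
  \frac{\omega(h,g,x)\,\omega({}^{hg}x,h,g)}{\omega(h,{}^gx,g)}\,
  \langle\stackrel{hg}\longleftarrow x\rangle .
\end{equation}
For trivial $\omega$, Freed \cite{Freed} recognized this as the algebra
of the conjugation groupoid $\Lambda\oG$. The main theorem of
\cite{Willerton} explains the scalar. An explicit map, the Parmesan
map, is a homotopy equivalence from the classifying space of
$\Lambda\oG$ to the free loop space of the classifying space of $G$,
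and under it the scalar is the loop transgression $\tau(\omega)$. Thus
\[
 D^\omega(G)\cong{}^{\tau(\omega)}\C\Lambda\oG .
\]
This is Theorem~17 of that paper, which takes its geometric content
from Theorems~2 and~3. Its chief consequence is that the irreducible
characters of the double form an orthonormal basis of the flat sections
of the twice transgressed cocycle (Theorems~11 and~20). All of this is
proved below, together with semisimplicity, the count of irreducible
representations and the decomposition over centralizers. These
statements are not new; the contribution is the proof.

\subsection*{Lifting instead of comparing fibrations}
The abstract equivalence between loop groupoids and free loop spaces is
well known; for groupoids see Strickland \cite{Strickland}. To treat the
Parmesan map, Willerton reduces to a group, passes to a Borel
construction and then cites the equivalence for groups from Benson
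\cite[Lemma~2.12.1]{Benson}. The shortest complete argument for spaces
that I know from the literature compares two fibrations over the
classifying space, as in \cite[\S2.2]{LUX}. It needs to know beforehand
that the classifying space is aspherical with the expected fundamental
groups. It then uses exact sequences of homotopy groups, and it needs a
further step, such as Whitehead's theorem with Milnor's theorem on the
CW type of mapping spaces, to improve the weak equivalence.

All of those steps can be dropped. The classifying space of the
groupoid of arrows covers the \emph{square} of the classifying space.
Given a path, start two points together on it and slide them apart to
its ends. Lifting this motion to the cover produces both the inverse
map and the homotopy. Asphericity comes out as a by-product.

The model for this is the familiar straightening of paths to geodesics
in non-positive curvature. For groups, the idea of stating the
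equivalence fibrewise over the endpoints is in Hepworth and Lahtinen
\cite[\S7]{HepworthLahtinen}. I have not seen the present lifting
argument elsewhere. The passage from the Parmesan map to the
transgression formula is Willerton's subdivision of a prism, which is
already short and is included with its signs. Other derivations of the
formula are in \cite[\S2.1]{NoohiYoung} and \cite[\S3]{SatiSchreiber}.

\subsection*{Columns before rows}
In \cite{Willerton} orthonormality of characters is proved using dual
representations, tensor products and an integral formula for
invariants; the Real version in \cite{NoohiYoung} takes a similar
route. Willerton proves completeness separately, by inducing from
automorphism groups with a cocycle correction and then citing the
theorem for projective representations of groups. There are also
treatments of the double by direct calculation \cite{ACM} and of
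untwisted action groupoids \cite[Appendix~A.2]{MNS}.

Here the starting point is the classical proof of column orthogonality
for a finite group, which takes the trace of $a\mapsto gah^{-1}$ on the
group algebra; see \cite[\S3.5]{Etingof}. On a twisted groupoid algebra
the diagonal entries of that operator are precisely the values of the
transgressed cocycle. The resulting identity gives completeness,
orthonormality and the counting formula together. The only
representation theory assumed is Wedderburn's theorem and Schur's lemma.

\subsection*{What is in this paper}
Section~1 contains the geometry and Section~2 the algebra, each for an
arbitrary finite groupoid. Section~3 applies them to the double.

\section{Paths, loops and transgression}

The aim here is to show that the loop groupoid models the free loop
space and to read off the transgression map. It is easier to treat all
paths first, and to recover loops as the paths whose ends agree.

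\subsection{Classifying spaces}\label{Section:Classifying}
Write $I=[0,1]$ and $S^1=I/\partial I$. Spaces of maps carry the
compact-open topology, and $\cL X:=\Maps(S^1,X)$.

The classifying space $\cB\cG$ of a finite groupoid $\cG$ is the
realization of its nerve. A string
$x_n\stackrel{g_n}\leftarrow\cdots\stackrel{g_1}\leftarrow x_0$ gives a
simplex $[g_n|\dots|g_1]$ with points
\[
 [g_n,t_n|\dots|g_1,t_1],\qquad
 1=t_0\ge t_1\ge\dots\ge t_n\ge t_{n+1}=0 .
\]
The identifications are these: an end entry is deleted if $t_1=1$ or
$t_n=0$ respectively, neighbours with equal coordinates are composed,
and entries containing an identity morphism are deleted. The last rule
is omitted in \cite{Willerton}; that variant is dealt with after
Theorem~\ref{Thm:Parmesan}. A functor and the map it induces will be
denoted by the same letter.

Two textbook properties of realization will be used.
\begin{itemize}
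\item[(P)] For finite groupoids the natural map
$\cB(\cG\times\cH)\to\cB\cG\times\cB\cH$ is a homeomorphism
\cite[Theorem~2]{Milnor}.
\item[(C)] Let $p\colon\cH\to\cK$ be a functor of groupoids such that,
for every object $y$ of $\cH$, each morphism out of $p(y)$ lifts to
exactly one morphism out of $y$. Then $p\colon\cB\cH\to\cB\cK$ is a
covering map, possibly with some empty fibres. Indeed a simplex lifts
uniquely once its first vertex is lifted; see
\cite[Appendix~I, 3.2]{GabrielZisman} or \cite[\S1]{Quillen}.
\end{itemize}
Recall also that a homotopy into the base of a covering, with any
parameter space, has a unique continuous lift extending a given lift of
its initial map \cite[Proposition~1.30]{Hatcher}.

A natural transformation $T\colon F\Rightarrow F'$ gives the usual
homotopy $H_T$ from $F$ to $F'$ \cite[\S2]{Segal68}. For
$t_i\ge t\ge t_{i+1}$ it is
\begin{multline}\label{Eq:Homotopy}
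 H_T([g_n,t_n|\dots|g_1,t_1],t)\\
 =[F'g_n,t_n|\dots|F'g_{i+1},t_{i+1}\,|\,T(x_i),t\,|\,
   Fg_i,t_i|\dots|Fg_1,t_1].
\end{multline}
The formula shows that $H_T$ is stationary if $T$ is an identity, and
that it commutes with composition by functors on either side:
$H_{KTL}(y,t)=KH_T(Ly,t)$.

\subsection{Path groupoids and loop groupoids}
The \emph{path groupoid} $\PG$ has the morphisms $f$ of $\cG$ as its
objects. A morphism $f\to f'$ is a pair $(a,b)$ of morphisms of $\cG$
with $bf=f'a$. Source and target give functors
$p_0,p_1\colon\PG\to\cG$, sending $(a,b)$ to $a$ and to $b$. There is
also the functor $j\colon\cG\to\PG$ with $j(x)=\id_x$ and $j(a)=(a,a)$.
These are linked by natural transformations
\[
 \eta\colon p_0\Rightarrow p_1,\quad \eta(f):=f;
 \qquad\qquad
 \kappa\colon jp_0\Rightarrow\id_{\PG},\quad\kappa(f):=(\id,f).
\]
Both $\eta j$ and $p_0\kappa$ are identities, while $p_1\kappa=\eta$.

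Put $X:=\cB\cG$ and $Y:=\cB\PG$. Given $f$, any morphisms $a$ and $b$
out of its source and target determine a unique $f'$, namely
$bfa^{-1}$. So by (P) and (C),
\[
 p:=(p_0,p_1)\colon Y\longrightarrow X\times X
\]
is a covering map. Each $y\in Y$ determines a path from $p_0y$ to
$p_1y$, to be thought of as a straight path:
\[
 \Par\colon Y\to\Maps(I,X),\qquad\Par(y)(t):=H_\eta(y,t).
\]
Since $\eta j$ is an identity, $\Par(jx)$ is the constant path at $x$
for every $x\in X$.

The \emph{loop groupoid} $\LG\subset\PG$ is the preimage of the
diagonal of $\cG\times\cG$. Its objects are the automorphisms $\gamma$
in $\cG$, and its morphisms are $g\colon\gamma\to g\gamma g^{-1}$. So
$\cB\LG$ is the subcomplex of $Y$ on which $p_0=p_1$, and $\Par$
restricts to a map $\cB\LG\to\cL X$. Write $[g_n|\dots|g_1]\gamma$ for a
simplex of $\cB\LG$ with first vertex $\gamma$, and
$\gamma_i:=(g_i\cdots g_1)\gamma(g_i\cdots g_1)^{-1}$ for its $i$th
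vertex. For $t_i\ge t\ge t_{i+1}$, formula \eqref{Eq:Homotopy} reads
\begin{multline}\label{Eq:Parmesan}
 \Par([g_n,t_n|\dots|g_1,t_1]\gamma)(t)\\
 =[g_n,t_n|\dots|g_{i+1},t_{i+1}\,|\,\gamma_i,t\,|\,
   g_i,t_i|\dots|g_1,t_1].
\end{multline}
This is Willerton's Parmesan map.

\subsection{The Parmesan Theorem}
We now straighten all paths at once.

\begin{thm}\label{Thm:Parmesan}
For a finite groupoid $\cG$ the map
$\Par\colon\cB\PG\to\Maps(I,\cB\cG)$ has a left inverse $R$ such that
$\Par\circ R$ is homotopic to the identity by a homotopy which fixes
the endpoints of every path. In particular
$\Par\colon\cB\LG\to\cL\cB\cG$ is a homotopy equivalence.
\end{thm}

\begin{proof}
Homotopy lifting for the covering $p$, with $r$ as the time, gives a
continuous map $c\colon\Maps(I,X)\times I\times I\to Y$ with
\[
 p\,c(\ell,t,r)=\bigl(\ell(t-rt),\ \ell(t+r(1-t))\bigr),
 \qquad c(\ell,t,0)=j\ell(t).
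\]
The point $c(\ell,t,1)$ lies in the discrete fibre over
$(\ell(0),\ell(1))$, so it is independent of $t$. Call it $R(\ell)$, and
set
\[
 \ell_r(t):=\Par\bigl(c(\ell,t,r)\bigr)(t).
\]
This is continuous in $(\ell,t,r)$, and $\ell_0=\ell$ and
$\ell_1=\Par(R\ell)$. The ends stay fixed, because
$\ell_r(0)=p_0c(\ell,0,r)=\ell(0)$ and
$\ell_r(1)=p_1c(\ell,1,r)=\ell(1)$.

Now take $\ell=\Par(y)$. The path $r\mapsto H_\kappa(y,r)$ runs from
$j\ell(0)$ to $y$. It lies over $(\ell(0),\ell(r))$, since $p_0\kappa$
is an identity and $p_1\kappa=\eta$. By uniqueness of lifts it is
$r\mapsto c(\ell,0,r)$, and so $R(\Par y)=y$.

Both maps and the homotopy lie over $X\times X$. Restricting to the
diagonal gives the statement about loops.
\end{proof}

Restricting instead to $(x,x)$, for an object $x$, shows that the based
loop space of $\cB\cG$ is equivalent to the discrete set $\Aut(x)$. This
is the fact which the fibration argument takes as its input.

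The loop statement also holds in the model $\cB'\cG$ of
\cite{Willerton}, where identity entries are kept. For any simplicial
set the map which collapses the degenerate simplices is a homotopy
equivalence \cite[Proposition~A.1(iv)]{Segal74}. So
$\cB'\LG\to\cB\LG$ and $\cL\cB'\cG\to\cL\cB\cG$ are homotopy
equivalences. They intertwine the two Parmesan maps, both of which are
given by \eqref{Eq:Parmesan}.

\subsection{The transgression formula}
Cochains on a groupoid take values in $U(1)$, regarded as a discrete
group, and are normalized: they equal $1$ on strings containing an
identity. They are thus the cellular cochains of the classifying space.
For a space $X$, \emph{loop transgression} is the composite
\[
 H^{n+1}(X,U(1))\longrightarrow H^{n+1}(\cL X\times S^1,U(1))
 \longrightarrow H^n(\cL X,U(1))
\]
of pull-back along evaluation with integration over the circle, that
is, slant product with its fundamental class.

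\begin{thm}\label{Thm:Transgression}
For $\alpha\in Z^{n+1}(\cG,U(1))$ the formula
\[
 \tau(\alpha)([g_n|\dots|g_1]\gamma):=\prod_{i=0}^n
 \alpha([g_n|\dots|g_{i+1}|\gamma_i|g_i|\dots|g_1])^{(-1)^{n-i}}
\]
defines an $n$-cocycle on $\LG$. It represents the pull-back of the
loop transgression of $\alpha$ along the equivalence $\Par$.
\end{thm}

\begin{proof}
Let $E\colon\cB\LG\times S^1\to\cB\cG$ be $E(y,t)=\Par(y)(t)$. By
\eqref{Eq:Parmesan} this is cellular when $S^1$ has one vertex and one
edge. The cochain $\sigma\mapsto\alpha(E_*(\sigma\times S^1))$ is a
cocycle, since $\partial(\sigma\times S^1)=\partial\sigma\times S^1$.
By naturality of the slant product it represents the class in question.

To evaluate it on $\sigma=[g_n|\dots|g_1]\gamma$, cut the prism
$\sigma\times I$ into the $n+1$ pieces $t_i\ge t\ge t_{i+1}$. By
\eqref{Eq:Parmesan} the $i$th piece maps to the simplex
$[g_n|\dots|g_{i+1}|\gamma_i|g_i|\dots|g_1]$ by
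\[
 (t_1,\dots,t_n,t)\longmapsto(t_1,\dots,t_i,t,t_{i+1},\dots,t_n).
\]
This permutation has sign $(-1)^{n-i}$, so the cochain is
$\tau(\alpha)$.
\end{proof}

From now on the arguments of a cocycle on $\cG$ are separated by
commas. For cocycles $\alpha$, $\theta$ and $\omega$ of degrees one, two
and three we get
\begin{gather}
 \tau(\alpha)(\gamma)=\alpha(\gamma),\qquad
 \tau(\theta)([g]\gamma)
  =\frac{\theta({}^g\gamma,g)}{\theta(g,\gamma)},\label{Eq:Low}\\
 \tau(\omega)([h|g]\gamma)
  =\frac{\omega(h,g,\gamma)\,\omega({}^{hg}\gamma,h,g)}
        {\omega(h,{}^g\gamma,g)}.\label{Eq:Three}
\end{gather}

\section{Twisted representations and characters}

Throughout this section $\cG$ is a finite groupoid,
$\theta\in Z^2(\cG,U(1))$, and modules are finite-dimensional. We first
split the twisted groupoid algebra into matrix algebras. The character
theory then follows from comparing that splitting with the basis of
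morphisms.

\subsection{The twisted groupoid algebra}
The algebra $A={}^\theta\C\cG$ has a basis $\{u_g\}$ indexed by the
morphisms of $\cG$. The product $u_hu_g$ is $\theta(h,g)u_{hg}$ if $hg$
is defined and zero otherwise; associativity is the cocycle condition.
The elements $e_x:=u_{\id_x}$ are orthogonal idempotents with sum $1$.
So an $A$-module $V$ amounts to vector spaces $F(x)=e_xV$ and linear
maps $F(g)$ between them, with $F(\id)=\id$ and
$F(h)F(g)=\theta(h,g)F(hg)$. This is a \emph{$\theta$-twisted
representation} of $\cG$. The Grothendieck group of these is written
$\Rep^\theta(\cG)$.

For $g\colon x\to y$ put $u_g^*:=\theta(g^{-1},g)^{-1}u_{g^{-1}}$. The
cocycle condition on $(g,g^{-1},g)$ says that
$\theta(g,g^{-1})=\theta(g^{-1},g)$, so
\[
 u_g^*u_g=e_x,\qquad u_gu_g^*=e_y .
\]
Give $A$ the Hermitian inner product for which the $u_g$ are
orthonormal.

\begin{prop}\label{Prop:Semisimple}
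Left multiplication by $u_g^*$ is adjoint to left multiplication by
$u_g$, and $A$ is semisimple.
\end{prop}

\begin{proof}
The basis is the disjoint union of bases of the subspaces $e_zA$. Left
multiplication by $u_g$ carries the basis of $e_xA$ bijectively to that
of $e_yA$, up to scalars of modulus one, and kills the other basis
elements. Its adjoint is therefore the inverse map on $e_yA$ extended
by zero, which is left multiplication by $u_g^*$. Hence the orthogonal
complement of a left ideal is a left ideal.
\end{proof}

Choose minimal left ideals $V_1,\dots,V_m$, one from each isomorphism
class of simple modules. Wedderburn's theorem says that the action on
them is an isomorphism
\begin{equation}\label{Eq:Wedderburn}
 A\cong\End(V_1)\oplus\dots\oplus\End(V_m).
\end{equation}

\subsection{Characters and flat sections}
The following definitions are those of \cite{Willerton}. In a finite
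groupoid $\cH$ let $|x{\to}|$ be the number of morphisms out of $x$. It
is also the number into $x$, and it is constant on components. For a
function $\beta$ on objects put
\[
 \int_\cH\beta:=\sum_{x\in\Ob\cH}\frac{\beta(x)}{|x{\to}|}.
\]
A \emph{flat section} for a one-cocycle $\alpha$ on $\cH$ is a function
$s\colon\Ob\cH\to\C$ with $s(y)=\alpha(g)s(x)$ for all
$g\colon x\to y$. These form a vector space $\Gamma_\cH(\alpha_\C)$ with
inner product $\langle s,s'\rangle:=\int_\cH\overline s\,s'$.

The \emph{character} of an $A$-module $V$ is the function
$\chi_V(\gamma):=\Tr_V(u_\gamma)$ on the objects of $\LG$. Write $\chi_i$
for the character of $V_i$. Transgression enters through one relation.
If $g\colon\gamma\to\delta$ is a morphism of $\LG$ then
$\delta g=g\gamma$, so \eqref{Eq:Low} gives
\begin{equation}\label{Eq:Commute}
 u_\delta u_g=\tau(\theta)([g]\gamma)\,u_gu_\gamma .
\end{equation}
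Multiplying on the right by $u_g^*$ and taking traces shows that
$\chi_V(\delta)=\tau(\theta)([g]\gamma)\chi_V(\gamma)$. Thus $\chi_V$
lies in $\Gamma_{\LG}(\tau(\theta)_\C)$.

\begin{lemma}\label{Lemma:Trace}
For all objects $\gamma$ and $\delta$ of $\LG$,
\[
 \sum_{i=1}^m\chi_i(\delta)\overline{\chi_i(\gamma)}
 =\sum_{g\colon\gamma\to\delta}\tau(\theta)([g]\gamma).
\]
\end{lemma}

\begin{proof}
Both sides are the trace of the operator
$a\mapsto u_\delta au_\gamma^*$ on $A$.

On the summand $\End(V_i)$ of \eqref{Eq:Wedderburn} its trace is
$\Tr_{V_i}(u_\delta)\Tr_{V_i}(u_\gamma^*)$. The second factor is
$\overline{\chi_i(\gamma)}$, because $u_\gamma$ and $u_\gamma^*$ are
adjoint on $V_i\subset A$. This gives the left side.

On the other hand $u_\delta u_gu_\gamma^*$ is zero or a multiple of
$u_{\delta g\gamma^{-1}}$. So $u_g$ contributes to the trace only when
$g$ is a morphism $\gamma\to\delta$, and then by \eqref{Eq:Commute} it
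contributes $\tau(\theta)([g]\gamma)$.
\end{proof}

\begin{thm}\label{Thm:Characters}
The characters $\chi_1,\dots,\chi_m$ are an orthonormal basis of
$\Gamma_{\LG}(\tau(\theta)_\C)$. Thus
\[
 \chi\colon\Rep^\theta(\cG)\otimes\C\longrightarrow
 \Gamma_{\LG}(\tau(\theta)_\C)
\]
is an isomorphism, with
$\langle\chi_V,\chi_W\rangle=\dim\Hom_A(V,W)$. The number of
irreducible $\theta$-twisted representations is
$m=\int_{\Lambda^2\cG}\tau^2(\theta)$.
\end{thm}

\begin{proof}
For a flat section $s$ the lemma gives
\[
 \sum_i\langle\chi_i,s\rangle\chi_i(\delta)
 =\sum_\gamma\sum_{g\colon\gamma\to\delta}
   \frac{\tau(\theta)([g]\gamma)\,s(\gamma)}{|\gamma{\to}|}
 =\sum_\gamma\sum_{g\colon\gamma\to\delta}
   \frac{s(\delta)}{|\delta{\to}|}
 =s(\delta).
\]
So the $\chi_i$ span. They are also linearly independent. Indeed the
functionals $\Tr_{V_i}$ on $A$ are independent by
\eqref{Eq:Wedderburn}, and they vanish on $u_g$ when $g$ is not an
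automorphism, since then $u_g^2=0$. Taking $s=\chi_k$ above and
comparing coefficients gives $\langle\chi_i,\chi_k\rangle=\delta_{ik}$.
The formula for $\langle\chi_V,\chi_W\rangle$ follows by additivity and
Schur's lemma.

Finally, integrate the case $\delta=\gamma$ of the lemma over $\LG$:
\[
 m=\sum_i\langle\chi_i,\chi_i\rangle
  =\sum_\gamma\sum_{g\colon\gamma\to\gamma}
    \frac{\tau(\theta)([g]\gamma)}{|\gamma{\to}|}.
\]
This is $\int_{\Lambda^2\cG}\tau^2(\theta)$ by \eqref{Eq:Low}, since the
object $g\colon\gamma\to\gamma$ of $\Lambda^2\cG$ has $|\gamma{\to}|$
morphisms out of it.
\end{proof}

\subsection{Restriction to automorphism groups}
The decomposition over automorphism groups has not been needed, but the
standard idempotent argument of Morita theory recovers it from
\eqref{Eq:Wedderburn}.

\begin{prop}\label{Prop:Restriction}
Let $S$ contain one object from each component of $\cG$, and let
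$\theta|_x$ be the restriction of $\theta$ to $\Aut(x)$. Then
$V\mapsto(e_xV)_{x\in S}$ induces an isomorphism
\[
 \Rep^\theta(\cG)\cong\bigoplus_{x\in S}\Rep^{\theta|_x}(\Aut(x))
\]
which matches up the irreducible representations.
\end{prop}

\begin{proof}
Put $e=\sum_{x\in S}e_x$, so that
$eAe=\bigoplus_{x\in S}{}^{\theta|_x}\C\Aut(x)$. Every $e_y$ has the
form $u_geu_g^*$, so $eV_i\ne0$ for each $i$. By \eqref{Eq:Wedderburn}
we have $eAe\cong\bigoplus_i\End(eV_i)$. Hence the $eV_i$ list the
simple $eAe$-modules without repetition.
\end{proof}

The inverse is induction, $W\mapsto Ae\otimes_{eAe}W$, because
$Ae\cong\bigoplus_i\Hom_\C(eV_i,V_i)$.

\section{The twisted Drinfeld double}

It remains to specialize. Let $G$ be a finite group, let $\oG$ be the
corresponding one-object groupoid, and let $\omega\in Z^3(\oG,U(1))$.

\subsection{Identifying the double}
Here is the main theorem of \cite{Willerton}.

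\begin{thm}\label{Thm:Main}
The Parmesan map $\cB\Lambda\oG\to\cL\cB\oG$ is a homotopy equivalence
under which the loop transgression of $\omega$ is represented by the
two-cocycle $\tau(\omega)$, and there is an isomorphism of algebras
\[
 D^\omega(G)\cong{}^{\tau(\omega)}\C\Lambda\oG .
\]
\end{thm}

\begin{proof}
The first two assertions are Theorems~\ref{Thm:Parmesan}
and~\ref{Thm:Transgression}. For the third, send
$\langle\stackrel g\leftarrow x\rangle$ to the basis element of the
morphism $g\colon x\to{}^gx$. The Kronecker delta in \eqref{Eq:Double}
tests whether two morphisms are composable, and the scalar there is
\eqref{Eq:Three}.
\end{proof}

In particular $\Rep(D^\omega(G))\cong\Rep^{\tau(\omega)}(\Lambda\oG)$.
The right side is, by the definition in \cite{Willerton}, the twisted
equivariant K-group of $G$ acting on itself by conjugation.

\subsection{Representations and characters}
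An object of $\Lambda^2\oG$ is a commuting pair $(g,x)$. A
representation $V$ of the double has character
$\chi_V(g,x)=\Tr_V\langle\stackrel g\leftarrow x\rangle$. Substituting
\eqref{Eq:Three} into \eqref{Eq:Low} shows that the flat sections for
$\tau^2(\omega)$ are the functions $s$ on commuting pairs such that, for
all $h\in G$,
\begin{equation}\label{Eq:Elliptic}
 s({}^hg,{}^hx)=
 \frac{\omega(h,x,g)\,\omega({}^hg,h,x)\,\omega({}^hx,{}^hg,h)}
      {\omega(h,g,x)\,\omega({}^hx,h,g)\,\omega({}^hg,{}^hx,h)}\,
 s(g,x).
\end{equation}
Willerton calls these the \emph{$\omega$-twisted elliptic characters} of
$G$. Each object of each $\Lambda^k\oG$ has $|G|$ morphisms out of it,
so their inner product is
$\frac1{|G|}\sum_{gx=xg}\overline{s(g,x)}\,s'(g,x)$.

\begin{thm}
The algebra $D^\omega(G)$ is semisimple, and its irreducible characters
form an orthonormal basis of the $\omega$-twisted elliptic characters.
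In particular a representation is determined up to isomorphism by its
character. The number of irreducible representations is
\[
 \int_{\Lambda^3\oG}\tau^3(\omega)=\frac1{|G|}\sum
 \frac{\omega(h,x,g)\,\omega(g,h,x)\,\omega(x,g,h)}
      {\omega(h,g,x)\,\omega(x,h,g)\,\omega(g,x,h)},
\]
summed over pairwise commuting triples $(h,g,x)$. Moreover, with $x$
running over representatives of the conjugacy classes and $C_x$ the
centralizer of $x$,
\[
 \Rep(D^\omega(G))\cong\bigoplus_x\Rep^{\tau(\omega)|_x}(C_x).
\]
\end{thm}

\begin{proof}
By Theorem~\ref{Thm:Main} we may apply
Proposition~\ref{Prop:Semisimple}, Theorem~\ref{Thm:Characters} and
Proposition~\ref{Prop:Restriction} with $\cG=\Lambda\oG$ and
$\theta=\tau(\omega)$. The value of $\tau^3(\omega)$ on a commuting
triple is the scalar in \eqref{Eq:Elliptic}, and the automorphism group
of $x$ in $\Lambda\oG$ is $C_x$.
\end{proof}

\end{document}
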